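# A short proof of asymptotic stability for the Stokes–transport system in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalibard, Guillod and Leblond proved that small perturbations of the density $1-z$ in a no-slip channel stay small in $H^4$ and converge at rate $1/t$ to the decreasing rearrangement of the initial density. We derive this theorem from one differential inequality for one explicit functional. The proof needs only $H^4$ data. The same inequality also handles stably stratified data that are large in $H^4$, provided that $\partial_x\rho_0$ is small in $L^2$.

## 1. Introduction

Let $\Omega=\mathbb T\times(0,1)$, with $\mathbb T=\mathbb R/2\pi\mathbb Z$ and coordinates $(x,z)$. The Stokes–transport system is

$$
\partial_t\rho+u\cdot\nabla\rho=0,\qquad -\Delta u+\nabla p=-\rho\,e_z,\qquad \operatorname{div}u=0,\qquad u|_{\partial\Omega}=0,
\tag{1}
$$

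with $\rho|_{t=0}=\rho_0$. Solutions are understood to be continuous in time with values in $H^3(\Omega)$. They are unique in this class (see the Appendix).

We write $u=(u_1,u_2)$ and $\|\cdot\|=\|\cdot\|_{L^2(\Omega)}$. Subscripts $x$ and $z$ denote derivatives, and $\bar h(z)$ is the mean of $h$ in $x$. A function $h\in H^2(\Omega)$ is *clamped* if $h=h_z=0$ on $\partial\Omega$, that is, if $h\in H^2_0(\Omega)$. The decreasing vertical rearrangement of a bounded function $h\ge0$ is

$$
h^*(z)=\int_0^\infty \mathbf 1_{\{z\le\mu(h>\lambda)\}}\,d\lambda ,
$$

where $\mu$ is Lebesgue measure normalized by $\mu(\Omega)=1$.

**Theorem 1.** *Let $\rho_s(z)=1-z$. There are universal constants $\varepsilon_0,C>0$ with the following property. If $\rho_0-\rho_s\in H^4\cap H^2_0(\Omega)$ and $\varepsilon:=\|\rho_0-\rho_s\|_{H^4}\le\varepsilon_0$, then the solution of (1) is global and, for all $t\ge0$,*

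$$
\|\rho(t)-\rho_0^*\|\le\frac{C\varepsilon}{1+t},\qquad
\|\rho(t)-\rho_0^*\|_{H^4}+\|\rho(t)-\rho_s\|_{H^4}\le C\varepsilon .
$$

### Previous proofs

With smallness assumed in $H^6$, this is the main stability theorem of Dalibard, Guillod and Leblond [DGL, Theorem 1.1]. They split the perturbation into its horizontal mean and its fluctuation, and develop a decay theory for the linearized equation with source terms. They then run a bootstrap on four norms, one of which involves a time derivative. This bootstrap also requires a growing $H^6$ bound and separate estimates on the mean. Their further theorems on boundary layers are not considered here.

Park [P, Theorem 1.6] gave a second proof, which is the simplest earlier one that I know. It lowers the regularity to $H^4$, and his theorem is stated for all $H^4$ profiles with $\sup\rho_s'<0$. His method, outlined in [P, §§1.3, 2], combines:

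- a top-order energy estimate;
- a parametrization of level sets, to compare the potential energy with $\|\rho-\rho_0^*\|^2$;
- a nonlinear differential inequality for the potential energy;
- a coercivity estimate for the second time derivative of that energy;
- lemmas that produce time-averaged decay and convert it into time integrability.

### What is new

The statement of Theorem 1 is therefore known, and the contribution is its proof. We show that, near $\rho_s$, the functional

$$
F(t)=\int_\Omega\frac{(1+t)^2\rho_x^2+4(\Delta^2\rho)^2}{-\rho_z}
\qquad\text{satisfies}\qquad
F'\le C(1+t)^{-4/3}F^2 .
$$

Since $(1+t)^{-4/3}$ is integrable, $F$ stays small. This gives the $H^4$ bound and the decay at once. There is no linearized problem, equation for the mean, time-differentiated equation, potential energy or change of coordinates. No decay rate is assumed in a bootstrap. The only outside results used are the textbook facts listed in Section 2.

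The same computation gives the following result, which to my knowledge is new.

**Theorem 2.** *For all $\gamma,M>0$ there are $\delta_0,C>0$ with the following property. Let $0<\delta\le\delta_0$. Suppose that $\rho_0\ge0$, that $\partial_x\rho_0$ is clamped, and that*

$$
\partial_z\rho_0\le-\gamma,\qquad \|\rho_0\|_{H^4}\le M,\qquad \|\partial_x\rho_0\|\le\delta .
$$

*Then the solution of (1) is global and, for all $t\ge0$,*

$$
\|\rho(t)\|_{H^4}\le C,\qquad \|\rho(t)-\rho_0^*\|\le \frac{C\delta}{1+\delta t}.
$$

For example, take $\rho_0=1-z+Ln^{-4}\chi(z)\sin nx$ with $0\ne\chi\in C_c^\infty(0,1)$. Theorem 2 applies for any $L>0$ once $n$ is large, although the $H^4$ distance from $\rho_0$ to the set of functions of $z$ alone is of order $L$.

### Credit for the ingredients

The propagation of the clamped condition, the use of $\Delta^2\rho$ at top order and the identification of the limit come from [DGL]. Park [P] bounds $\|\rho-\rho_0^*\|$ by $\|\rho_x\|$ and uses the top-order dissipation to obtain decay. We prove the former bound from the classical nonexpansivity of rearrangements [LL, Chapter 3].

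The weight $-1/\rho_z$ is a nonlinear version of the weight $-1/\rho_s'$ suggested in [DGL]. Weights of this kind are used for hydrostatic equations by Masmoudi and Wong [MW] and by Luo and Wang [LW]. Pairing a bounded high-order energy with a decaying low-order one is in the spirit of Guo and Tice [GT]. For the primitive equations, Fan, Luo, Mao and Wang [FLMW] use such a pair, with the horizontal density gradient in the low-order energy.

## 2. Preliminaries

We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if $A\lesssim B\lesssim A$. We use the following standard facts. For (S1) see [ADN], and for (S2) and (S3) see [T, Chapter 13].

**(S1) Elliptic regularity.** For $k\ge0$ and $h\in H^k$ there is a unique clamped $\phi$ with $\Delta^2\phi=h$, and $\|\phi\|_{H^{k+4}}\lesssim\|h\|_{H^k}$. Every clamped $\phi$ satisfies $\|\phi\|_{H^2}\lesssim\|\Delta\phi\|$.

**(S2) Embedding and interpolation.** We have $\|h\|_{L^\infty}\lesssim\|h\|_{H^2}$. If $j=(1-\vartheta)i+\vartheta k$ with $0<\vartheta<1$, then $\|h\|_{H^j}\lesssim\|h\|_{H^i}^{1-\vartheta}\|h\|_{H^k}^{\vartheta}$.

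**(S3) Moser's product inequality.** If $|\alpha|+|\beta|=m$, then

$$
\|\partial^\alpha v\,\partial^\beta w\|\lesssim\|v\|_{L^\infty}\|w\|_{H^m}+\|w\|_{L^\infty}\|v\|_{H^m}.
$$

**(S4) Poincaré inequalities in $x$.** If $\bar h=0$, then $\|h\|\le\|h_x\|$ and $\|h\|_{L^\infty}\lesssim\|h_x\|_{H^1}$. The second bound holds because

$$
|h(x,z)|\le\int_{\mathbb T}|h_x(x',z)|\,dx'\le\int_\Omega\big(|h_x|+|h_{xz}|\big).
$$

**Stream function.** Averaging the first component of the Stokes equation in $x$ gives $\bar u_1''=0$, so $\bar u_1=0$. Set $\psi=-\int_0^zu_1\,dz'$ and take the curl of the Stokes equation. The Stokes problem then takes the equivalent form

$$
u=(-\psi_z,\psi_x),\qquad \Delta^2\psi=\rho_x,\qquad \psi\text{ clamped},\qquad\bar\psi=0 .
\tag{2}
$$

**Lemma 3.** *If $\rho$ is a smooth solution and $\partial_x\rho_0$ is clamped, then $\rho(t)-\rho_0$ and $\rho_x(t)$ are clamped for all $t$.*

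*Proof.* On $\partial\Omega$ we have $u=0$, so $\rho=\rho_0$ and hence $\rho_x=0$ there. Also $\partial_zu_2=-\partial_xu_1=0$ on $\partial\Omega$. Therefore

$$
\partial_t\rho_z=-u\cdot\nabla\rho_z-(\partial_zu_1)\rho_x-(\partial_zu_2)\rho_z=0\quad\text{on }\partial\Omega .
$$

Thus $\rho-\rho_0$ is clamped, and so is $\rho_x=\partial_x(\rho-\rho_0)+\partial_x\rho_0$. ∎

**Lemma 4.** *If $\rho\ge0$ is a solution and $\rho_z(t)\le0$, then $\|\rho(t)-\rho_0^*\|\le2\|\rho_x(t)\|$.*

*Proof.* For bounded $v,w\ge0$, the layer-cake formula gives

$$
\begin{aligned}
\int vw\,d\mu&=\int_0^\infty\!\!\int_0^\infty\mu(v>\lambda,\ w>\lambda')\,d\lambda\,d\lambda'\\
&\le\int_0^\infty\!\!\int_0^\infty\min\{\mu(v>\lambda),\mu(w>\lambda')\}\,d\lambda\,d\lambda'=\int v^*w^*\,d\mu ,
\end{aligned}
$$

with equality when $v=w$. Expanding squares, we get $\|v^*-w^*\|\le\|v-w\|$.

The flow of $u$ preserves measure, so $\rho(t)^*=\rho_0^*$. The function $\bar\rho(t)$ is nonincreasing in $z$, so it equals its own rearrangement. Hence, by (S4),

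$$
\|\rho-\rho_0^*\|\le\|\rho-\bar\rho\|+\|\bar\rho^{\,*}-\rho^*\|\le2\|\rho-\bar\rho\|\le2\|\rho_x\|. \qquad ∎
$$

## 3. The main inequality

**Proposition 5.** *Let $\rho$ be a smooth solution with $\partial_x\rho_0$ clamped, and let $K\ge1$. Suppose that on some time interval*

$$
\sigma:=-\rho_z\ge1/K,\qquad|\nabla\rho|\le K .
\tag{3}
$$

*Let $\tau=\tau_0+t$ with $\tau_0>0$, and set*

$$
F=\int_\Omega\frac{\tau^2\rho_x^2+K^2(\Delta^2\rho)^2}{\sigma},\qquad
Y=\tau^2\|\rho_x\|^2+\|\nabla^2\rho\|_{H^2}^2 .
$$

*Then $F'\le C\tau^{-4/3}Y^2$ on that interval, where $C$ depends only on $K$.*

*Proof.* Write $D_t=\partial_t+u\cdot\nabla$, and put

$$
a=\|\Delta\psi_x\|,\qquad b=\|\Delta\rho_x\|,\qquad N=\|u_2\|_{H^3}=\|\psi_x\|_{H^3}.
$$

The quantities $a^2$ and $b^2$ will be the two dissipation rates, and $N$ will control every error term. By (2) and Lemma 3, the functions $\psi$ and $\rho_x$ are clamped, as are their $x$-derivatives. For this reason no integration by parts below produces a boundary term.

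**Step 1: a weighted energy identity.** The entries of $\nabla^2\psi$ have zero mean in $x$, so (S4) gives

$$
\|\nabla u\|_{L^\infty}=\|\nabla^2\psi\|_{L^\infty}\lesssim N .
\tag{4}
$$

Since $D_t\sigma=\partial_zu\cdot\nabla\rho$, it follows that $|D_t\sigma|\lesssim N$.

Suppose that a smooth function $h$ satisfies $D_th=\sigma q+r$. As $u$ is divergence free and vanishes on $\partial\Omega$,

$$
\frac{d}{dt}\int\frac{h^2}{\sigma}
=\int\Big(2hq+\frac{2hr}{\sigma}-\frac{h^2D_t\sigma}{\sigma^2}\Big)
\le2\int hq+C\|h\|\big(\|r\|+N\|h\|\big).
\tag{5}
$$

The weight has removed the variable coefficient $\sigma$ from the main term.

**Step 2: $h=\rho_x$.** Differentiating the transport equation in $x$ gives

$$
D_t\rho_x=\sigma\psi_{xx}-(\partial_xu_1)\rho_x .
$$

The main term in (5) is

$$
\int\rho_x\psi_{xx}=\int\Delta^2\psi\,\psi_{xx}=\int\Delta\psi\,\Delta\psi_{xx}=-a^2 .
$$

By (4) and (5),

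$$
\frac{d}{dt}\int\frac{\rho_x^2}{\sigma}\le-2a^2+CN\|\rho_x\|^2 .
\tag{6}
$$

**Step 3: $h=\Delta^2\rho$.** Apply $\Delta^2$ to $\partial_t\rho+u_1\rho_x+u_2\rho_z=0$. Since $\Delta^2u_2=\rho_{xx}$, Leibniz's rule gives

$$
D_t\Delta^2\rho=\sigma\rho_{xx}+r .
$$

Here $r$ is a linear combination of the following products, in which $|\alpha|+|\beta|=4$:

$$
\partial^\alpha u_1\,\partial^\beta\rho_x\quad(1\le|\alpha|\le4),
\qquad\qquad
\partial^\alpha u_2\,\partial^\beta\rho_z\quad(1\le|\alpha|\le3).
$$

In a product of the first kind, substitute $u_1=-\psi_z$ and $\rho_x=\Delta^2\psi$. Both factors become derivatives of entries of $\nabla^2\psi$. Their orders are $|\alpha|-1$ and $|\beta|+2$, which sum to $5$. By (S3), (4), (S1) and $\|\rho_x\|\le\|\rho_{xx}\|$,

$$
\|\partial^\alpha u_1\,\partial^\beta\rho_x\|
\lesssim\|\nabla^2\psi\|_{L^\infty}\|\psi\|_{H^7}
\lesssim N\|\rho_x\|_{H^3}
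\lesssim N\|\nabla^2\rho\|_{H^2}.
$$

In a product of the second kind, the factors are derivatives of entries of $\nabla u_2$ and of $\nabla^2\rho$. Their orders are $|\alpha|-1$ and $|\beta|-1$, which sum to $2$. By (S3) and (S2),

$$
\|\partial^\alpha u_2\,\partial^\beta\rho_z\|
\lesssim\|\nabla u_2\|_{H^2}\|\nabla^2\rho\|_{H^2}
\lesssim N\|\nabla^2\rho\|_{H^2}.
$$

The main term in (5) is

$$
\int\Delta^2\rho\,\rho_{xx}=\int\Delta\rho\,\Delta\rho_{xx}=-b^2 .
$$

Hence

$$
\frac{d}{dt}\int\frac{(\Delta^2\rho)^2}{\sigma}\le-2b^2+CN\|\nabla^2\rho\|_{H^2}^2 .
\tag{7}
$$

**Step 4: interpolation between $a$ and $b$.** Let $G=\tau^2a^2+K^2b^2$. From (6) and (7),

$$
F'\le2\tau\int\frac{\rho_x^2}{\sigma}-2G+CNY .
\tag{8}
$$

By (2) and (S4),

$$
\|\rho_x\|^2=\int\rho_x\,\Delta^2\psi=\int\Delta\rho_x\,\Delta\psi\le b\,\|\Delta\psi\|\le ab .
$$

So the first term on the right of (8) is at most $2\tau Kab\le G$.

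By (S1), we have $\|\psi_x\|_{H^2}\lesssim a$ and $\|\psi_x\|_{H^5}\le\|\psi\|_{H^6}\lesssim\|\rho_x\|_{H^2}\lesssim b$. Interpolating,

$$
N\lesssim a^{2/3}b^{1/3}=\tau^{-2/3}(\tau a)^{2/3}b^{1/3}\le\tau^{-2/3}G^{1/2}.
$$

Inserting both bounds in (8) gives

$$
F'\le-G+C\tau^{-2/3}G^{1/2}Y\le\tfrac14C^2\tau^{-4/3}Y^2 . \qquad ∎
$$

## 4. Proof of Theorem 1

We use an elementary fact. For $y,\varphi\ge0$,

$$
y'\le\varphi y^2\quad\text{and}\quad y(0)\int_0^\infty\varphi\le\tfrac12
\qquad\Longrightarrow\qquad y\le2y(0).
\tag{9}
$$

This follows by comparison with $y(0)/\big(1-y(0)\int_0^t\varphi\big)$.

Assume first that $\rho_0$ is smooth. By the Appendix, the solution exists and is smooth as long as its $H^3$ norm stays bounded. Let $\theta=\rho-\rho_s$, and take $\varepsilon_0$ small enough that $\|\nabla\theta(0)\|_{L^\infty}\le\frac14$. Let $[0,T)$ be the maximal interval on which the smooth solution exists and $\|\nabla\theta\|_{L^\infty}<\frac12$.

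On $[0,T)$, Proposition 5 applies with $K=2$ and $\tau=1+t$. We have $\nabla^2\rho=\nabla^2\theta$, and $\theta$ is clamped by Lemma 3. Therefore (S1) gives

$$
F\simeq Y\simeq(1+t)^2\|\rho_x\|^2+\|\theta\|_{H^4}^2 .
$$

Thus $F'\lesssim(1+t)^{-4/3}F^2$ and $F(0)\lesssim\varepsilon^2$. For $\varepsilon_0$ small, (9) yields $F\le2F(0)$, so

$$
(1+t)\|\rho_x(t)\|+\|\theta(t)\|_{H^4}\le C\varepsilon
\tag{10}
$$

on $[0,T)$. After decreasing $\varepsilon_0$, this implies $\|\nabla\theta\|_{L^\infty}\le\frac14$. It also bounds the $H^3$ norm. Hence $T=\infty$. By the approximation argument in the Appendix, (10) holds for all $t\ge0$ and all data allowed in the theorem.

The density $\rho$ decreases in $z$ and vanishes at $z=1$, so it is nonnegative. Lemma 4 and (10) give

$$
\|\rho(t)-\rho_0^*\|\le2\|\rho_x(t)\|\le\frac{2C\varepsilon}{1+t}.
$$

In particular, $\theta(t)\to\rho_0^*-\rho_s$ in $L^2$. By (10) and weak lower semicontinuity, $\|\rho_0^*-\rho_s\|_{H^4}\le C\varepsilon$. The triangle inequality then gives $\|\rho(t)-\rho_0^*\|_{H^4}\le2C\varepsilon$. ∎

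## 5. Extensions

This section is not needed for Theorem 1.

**Proof of Theorem 2.** Constants now depend on $\gamma$ and $M$. Assume first that $\rho_0$ is smooth. Work on the maximal interval on which the smooth solution exists and $\|\nabla(\rho-\rho_0)\|_{L^\infty}<\gamma/2$. There (3) holds with some $K=K(\gamma,M)$.

Apply Proposition 5 with $\tau=\delta^{-1}+t$, so that $F(0)\lesssim1$. Since $\rho-\rho_0$ is clamped, (S1) gives $\|\rho\|_{H^4}\lesssim1+\|\Delta^2\rho\|$. Hence $Y\lesssim1+F$, and

$$
(1+F)'\lesssim\tau^{-4/3}(1+F)^2,\qquad\int_0^\infty\tau^{-4/3}\,dt=3\delta^{1/3}.
$$

For $\delta_0$ small, (9) gives $F\lesssim1$, and so

$$
(\delta^{-1}+t)\|\rho_x(t)\|+\|\rho(t)\|_{H^4}\lesssim1 .
\tag{11}
$$

Lemma 4, used at times $t$ and $0$, shows that

$$
\|\rho-\rho_0\|\le\|\rho-\rho_0^*\|+\|\rho_0-\rho_0^*\|\lesssim\delta .
$$

By (S2) and (11), $\|\nabla(\rho-\rho_0)\|_{L^\infty}\lesssim\|\rho-\rho_0\|_{H^3}\lesssim\delta^{1/4}$. For $\delta_0$ small the left side is at most $\gamma/4$, so the interval is $[0,\infty)$.

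For general data, the approximations in the Appendix eventually satisfy the hypotheses with $(\gamma/2,2M,2\delta)$ in place of $(\gamma,M,\delta)$. They are nonnegative because they decrease in $z$ and agree with $\rho_0$ at $z=1$. So (11) passes to the limit, and so does the inequality $\rho_z\le0$. Lemma 4 completes the proof. ∎

**General profiles.** Theorem 1 also holds for every nonnegative $\rho_s\in H^5(0,1)$ with $\rho_s'\le-\gamma<0$. The constants then depend on $\gamma$ and $\|\rho_s\|_{H^5}$. This asks for one more derivative of the profile than the statement in [P].

To prove it, replace $\Delta^2\rho$ by $\Delta^2\theta=\Delta^2\rho-\rho_s^{(4)}$ in $F$ and in Step 3. The main term is still $-b^2$, because $\rho_{xx}$ has zero mean in $x$. The remainder $r$ gains the term $-u_2\rho_s^{(5)}$, whose $L^2$ norm is $\lesssim N$.

As long as $\|\theta\|_{H^4}<1$ and $\|\nabla\theta\|_{L^\infty}<\gamma/2$, we therefore have $\|r\|\lesssim N$ in Step 3. The error $CNY$ in (8) becomes $CN(F^{1/2}+F)$, and Step 4 gives

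$$
F'\lesssim(1+t)^{-4/3}(F+F^2).
$$

Grönwall's lemma applied to $F/(1+F)$ yields $F\lesssim F(0)$ when $F(0)$ is small. This is (10). The rest of Section 4 is unchanged, except that $\rho=\rho_s(1)\ge0$ at $z=1$ and that $\rho_s$ is also approximated in $H^5$ by smooth profiles.

## Appendix. Existence, uniqueness and approximation

These arguments are routine and are included to keep the paper self-contained. Let $u[\rho]$ be the velocity defined by (2). By (S1), $\|u[\rho]\|_{H^m}\lesssim\|\rho\|_{H^{m-2}}$ for $m\ge3$. The identity $\|\Delta\psi\|^2=-\int\rho\,\psi_x$ gives $\|u[\rho]\|\lesssim\|\rho\|$.

**Uniqueness.** The difference $w=\rho-\tilde\rho$ of two solutions satisfies $\partial_tw+u[\rho]\cdot\nabla w=-u[w]\cdot\nabla\tilde\rho$. Hence

$$
\|w(t)\|\le\|w(0)\|\exp\Big(C\int_0^t\|\nabla\tilde\rho\|_{L^\infty}\Big).
\tag{12}
$$

**Smooth solutions.** Let $\rho_0\in C^\infty(\overline\Omega)$, and set $\rho^0(t)=\rho_0$. Define $\rho^{n+1}$ by transporting $\rho_0$ along the flow of $u[\rho^n]$. The $H^m$ energy estimate, with (S3) applied to $\nabla u[\rho^n]$ and $\nabla\rho^{n+1}$, gives

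$$
\frac{d}{dt}\|\rho^{n+1}\|_{H^m}\le C_m\|\rho^n\|_{H^{m-2}}\|\rho^{n+1}\|_{H^m},\qquad m\ge3 .
$$

By induction on $n$, we have $\|\rho^n\|_{H^3}\le2\|\rho_0\|_{H^3}$ on $[0,T_0]$, where $T_0=c/(1+\|\rho_0\|_{H^3})$. By induction on $m$, every $H^m$ norm is bounded on the same interval, uniformly in $n$.

The computation behind (12) gives

$$
\|(\rho^{n+1}-\rho^n)(t)\|\le C\int_0^t\|\rho^n-\rho^{n-1}\|,
$$

with $C$ independent of $n$. So $\rho^n$ converges in $C([0,T_0];L^2)$, and by interpolation in every $C([0,T_0];H^m)$. The limit is a smooth solution. Since $T_0$ depends only on the $H^3$ norm, the solution continues smoothly as long as that norm is bounded.

**Approximation.** Let $\rho_0\in H^4$ with $\partial_x\rho_0$ clamped. Then $\rho_0$ and $\partial_z\rho_0$ are constant on each wall. So $\rho_0=P(z)+\phi$, where $P$ is a polynomial of degree at most three and $\phi$ is clamped. In Theorem 1, $P=1-z$.

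Choose smooth $g_n\to\Delta^2\phi$ in $L^2$, and let $\phi_n$ be the clamped solution of $\Delta^2\phi_n=g_n$. By (S1), the data $P+\phi_n$ are smooth and converge to $\rho_0$ in $H^4$.

By (10) or (11), the corresponding solutions are global and uniformly bounded in $H^4$ for large $n$ (halve $\varepsilon_0$ or $\delta_0$ if necessary). By (12) and interpolation, they converge in $C([0,T];H^3)$ for every finite $T$. The limit is the solution with datum $\rho_0$, and it inherits (10) or (11) by weak lower semicontinuity.
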